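# Optimal Wasserstein and Kolmogorov error bounds for occupation statistics of critical branching random walk via Stein's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a critical branching random walk on $\mathbb Z^d$, conditioned to survive for $n$ generations. For $d\ge7$, Peköz, Röllin and Ross showed that the numbers of sites carrying $1,\dots,r$ particles, centered by multiples of the population size, are approximately multivariate Laplace. Their Wasserstein bound decays more slowly than $n^{-1/6}$, and they could not exclude a degenerate limit. We determine the optimal rate. For every nondegenerate real-valued local statistic of the last generation, the Wasserstein and Kolmogorov errors are $O(n^{-1/2})$ if $d\ge5$ and $O(n^{-1/2}\log n)$ if $d=4$. Neither bound can be improved. We identify the leading term of the error, and show that in dimension four the logarithm is present already for the number of occupied sites. For the vector of occupation statistics, we prove that the limiting covariance is positive definite and obtain the rate $n^{-1/2}$ for all $d\ge5$. The proofs combine Stein's method for Laplace approximation with an approximate centered equilibrium transformation built from the family tree.

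**AMS 2020 Subject Classification:** Primary 60F05; 60J80

## 1 Introduction

### 1.1 Overview of Laplace approximation for occupation statistics

A branching random walk on $\mathbb Z^d$ starts from one particle at the origin. In each generation, every particle is replaced by an independent number of children, distributed as $X$. Each child then makes an independent step, uniform on the $2d+1$ points of the $\ell^1$ unit ball. We assume throughout that
$$d\ge4,\qquad \mathbb EX=1,\qquad \sigma^2=\mathrm{Var}(X)>0,\qquad \mathbb EX^5<\infty .$$
Let $U_n(x)$ be the number of particles at $x$ in generation $n$, and let $Z_n=\sum_xU_n(x)$. Write $M_n(j)$ for the number of sites carrying exactly $j$ particles and $\Omega_n$ for the number of occupied sites.

Lalley and Zheng [7] proved that, given $Z_n>0$, the vector $n^{-1}(Z_n,M_n(1),M_n(2),\dots)$ converges in law to $(1,\kappa_1,\kappa_2,\dots)$ times one exponential variable. Here $\kappa_j=\lim_n\mathbb EM_n(j)$. Their result holds for $d\ge3$; for the different behaviour in the plane, see [7] and [1].

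The fluctuations around this limit were studied by Peköz, Röllin and Ross [11]. Let $\mathrm{Lap}(\Gamma)$ be the law of $\sqrt{\mathcal E}\,\mathcal N$, where $\mathcal E\sim\mathrm{Exp}(1)$ and $\mathcal N\sim N(0,\Gamma)$ are independent. The Wasserstein and Kolmogorov distances $d_{\rm W}$ and $d_{\rm K}$ are the suprema of the difference of expectations over 1-Lipschitz functions and over indicators of half-lines, respectively. Theorem 1.2 of [11] states that, if $d\ge7$ and $X$ has a finite moment of order $5+\lfloor18/(d-6)\rfloor$, then
$$d_{\rm W}\Big(\mathcal L\Big(\Big(\frac{M_n(j)-\kappa_jZ_n}{\sqrt n}\Big)_{j\le r}\,\Big|\,Z_n>0\Big),\ \mathrm{Lap}(\Gamma)\Big)\le Cn^{-\frac{2d-9}{6(2d+1)}}\tag{1.1}$$
for some nonnegative definite $\Gamma$. To our knowledge, this is the best published bound. Its exponent is $1/18$ for $d=7$ and is always below $1/6$, and passing to $d_{\rm K}$ by smoothing halves it. It is also left open in [11] whether $\Gamma$ is degenerate, or even zero.

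The proof of (1.1) cuts the tree at an intermediate generation and compares the statistic with a random sum. We instead apply Stein's method [15] to the statistic itself. Following Pike and Ren [14], $W^L$ has the *centered equilibrium distribution* of a mean zero variable $W$ if
$$\mathbb Eg(W)-g(0)=\tfrac12\mathbb EW^2\,\mathbb Eg''(W^L)\tag{1.2}$$
for all sufficiently regular $g$. The Laplace laws are the fixed points of this transformation. Gaunt [3] extended it to the symmetric variance-gamma family. He also bounded the solution of the Stein equation in terms of $\|h'\|$ alone, or $\|h\|$ alone, where $h$ is the test function. A coupling of $W$ and $W^L$ then gives a Wasserstein bound that is linear in $\mathbb E|W-W^L|$, and adding a concentration inequality gives a Kolmogorov bound [3, Theorem 4.10]. This scheme, whose exponential counterpart is due to Peköz and Röllin [10], is the basis of the present paper.

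### 1.2 Summary of results and outline of the paper

We work with arbitrary local statistics of the last generation (Definition 2.1). Set
$$\delta_n=n^{-1/2}\log n\quad(d=4),\qquad\qquad \delta_n=n^{-1/2}\quad(d\ge5).$$

Theorem 5.1 bounds both the Wasserstein and the Kolmogorov error by $C\delta_n$ for every nondegenerate real-valued statistic. Theorem 5.2 and Corollary 5.6 show that $\Gamma$ in (1.1) is positive definite, and replace the right-hand side of (1.1) by $Cn^{-1/2}$ for all $d\ge5$.

Theorem 5.3 identifies the leading term of the error, and Proposition 5.4 evaluates it for $d=4$. It follows that $\delta_n$ is optimal in every dimension $d\ge4$. In dimension four, both distances are of exact order $n^{-1/2}\log n$ for $\Omega_n$ and for $M_n(1)$.

Two limitations should be stated. For vectors in dimension four, our upper bound exceeds the lower bound by a factor $\log n$. Also, our subject is the size of the error. We do not study the question, raised in [11], of the smallest dimension in which a Laplace limit holds.

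The main new step is Proposition 4.1. It shows that an explicit sum of *independent* variables, one for each generation, satisfies (1.2) up to a small error. No intermediate generation has to be chosen, so no power of $n$ is lost.

Several ingredients have antecedents. The sum comes from the left side of the size-biased tree of [9], which was used for Yaglom's theorem in [10]. Lemma 4.2 is Geiger's decomposition [5]. The interaction terms play the role of the toll function of an additive functional, as in [6]. Extracting independent summands from spatially isolated regions is a known device; see [12]. The self-improving inequality in the proof of Theorem 5.2 is in the style of [2].

Section 2 introduces local functionals and their moment bounds. Section 3 treats the Stein equation, and Section 4 constructs the approximate transformation. The main theorems are in Section 5. Technical proofs are deferred to Section 6, and Appendix A lists the standard facts that we use.

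## 2 The class of local functionals

Constants $C$ may depend on $d$, the law of $X$ and the functional, but not on $n,k,j$. We take $n\ge3$ and write $q_n=\mathbb P(Z_n>0)$ and $\mu=\sigma^2/2$. The $k$-step law of the walk is $p_k$. Put
$$\alpha=1\quad(d=4),\qquad\qquad\alpha=\tfrac32\quad(d\ge5).$$
Then $\sup_xp_k(x)\le Ck^{-1-\alpha}$ and $\sum_{k\le n}k^{-\alpha}\le C\sqrt n\,\delta_n$.

A *configuration* is a finitely supported map $\zeta:\mathbb Z^d\to\mathbb N_0$. Its total mass is $|\zeta|$, and its mass in a set $E$ is $\zeta(E)$.

**Definition 2.1.** A *local functional* is a map
$$\Phi(\zeta)=\sum_{x\in\mathbb Z^d}\phi\big((\zeta(x+y))_{y\in B}\big),$$
where $B$ is the $\ell^1$ ball of some radius $\ell\ge0$ about the origin, and $\phi:\mathbb N_0^B\to\mathbb R^r$ is Lipschitz with $\phi(0)=0$.

Examples are $|\zeta|$, the number of occupied sites, the number of sites of multiplicity $j$, and the number of occurrences of any nonempty finite pattern. Define
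$$J(\zeta,\zeta')=\Phi(\zeta+\zeta')-\Phi(\zeta)-\Phi(\zeta'),\qquad D(\zeta,\zeta')=\sum_x\zeta(x+B)\,\zeta'(x+B).$$
The window $x+B$ contributes at most $C\min\{\zeta(x+B),\zeta'(x+B)\}$ to $|J|$. Hence
$$|\Phi(\zeta)|\le C|\zeta|,\qquad |J(\zeta,\zeta')|\le CD(\zeta,\zeta').\tag{2.1}$$

For $k\ge1$, let $V_k$ be generation $k$ of a walk whose initial particle has exactly one child. Let $\eta_k^{(j)}$ be the sum of $j$ independent copies of $V_k$, so that $U_k=_d\eta_k^{(X)}$. Let $Y$ be independent of these copies, with
$$\mathbb P(Y=j)=\mathbb P(X>j),\qquad j\ge0 .$$
Then $\mathbb EY=\mu$ and $\mathbb EY^4<\infty$. Let $\eta_k=_d\eta_k^{(Y)}$, and take all the $\eta_k$ and $V_k$ to be independent. Adding the $X$ subtrees one at a time gives
$$\mathbb EF(U_k)-F(0)=\mathbb E[F(\eta_k+V_k)-F(\eta_k)]\tag{2.2}$$
whenever $|F(\zeta)|\le C(1+|\zeta|^4)$. Write $J_k=J(\eta_k,V_k)$ and $D_k=D(\eta_k,V_k)$. The three lemmas of this section are proved in Section 6.

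**Lemma 2.2.** *Let $\zeta$ be $V_k$ or $\eta_k$, let $\mathcal F_\zeta$ be generated by the walk that produces $\zeta$, and let $l\in\{1,2,3,4\}$. Then $\mathbb P(\zeta\ne0)\le C/k$, $\mathbb E|\zeta|^l\le Ck^{l-1}$, and*
$$\mathbb E[D_k\mid\mathcal F_\zeta]\le Ck^{-1-\alpha}|\zeta|,\qquad \mathbb ED_k^l\le Ck^{-1-\alpha}\log^6(k+1).$$

By (2.2), $\mathbb E\Phi(U_k)-\mathbb E\Phi(U_{k-1})=\mathbb EJ_k=O(k^{-1-\alpha})$. Thus $\kappa(\Phi)=\lim_k\mathbb E\Phi(U_k)$ exists. The centered functional $\Psi(\zeta)=\Phi(\zeta)-\kappa(\Phi)|\zeta|$ is local and has the same $J$. Set
$$\Psi_k=\Psi(U_k),\qquad a_k=\mathbb E\Psi_k,\qquad \Sigma_k=\mathbb E\Psi_k\Psi_k^\top,$$
$$A_k=\Psi(\eta_k),\qquad T_k=\Psi(V_k),\qquad S_k=A_k+T_k .$$
Then $|a_{k-1}|\le Ck^{-\alpha}$, and $T_k=_d\Psi_{k-1}$ by translation invariance. Identity (2.2) becomes
$$\mathbb EG(\Psi_k)-G(0)=\mathbb E[G(S_k+J_k)-G(A_k)].\tag{2.3}$$
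The variable of interest is $W_n$, which has the law of $\Psi_n$ given $Z_n>0$.

**Lemma 2.3.** *For $k,j\ge1$:*

(i) *$|\Sigma_k-\Sigma_{k-1}|\le Ck^{-1/2-\alpha}$. In particular, $\Sigma=\lim_k\Sigma_k$ exists.*

(ii) *$|\mathbb EA_k|\le Ck^{-\alpha}$, and $\mathbb E|A_k|^p+\mathbb E|T_k|^p\le Ck^{p/2-1}$ for $0<p\le3$.*

(iii) *$\mathbb E[D_k(|A_k|+|T_k|+D_k+\sqrt k)^p]\le Ck^{p/2-1-\alpha}$ for $0\le p\le\frac94$.*

(iv) *$\mathbb E|\Psi(\eta_k^{(j)})|^p\le Cj^3k^{p/2-1}$ for $0<p\le2$.*

**Definition 2.4.** A real-valued $\Phi$ is *nondegenerate* if $\mathbb P(\Psi_{m_0}\neq0)>0$ for some $m_0\ge1$. A vector-valued $\Phi$ is nondegenerate if every nonzero linear combination of its coordinates is nondegenerate.

Let $\Phi$ be real-valued and nondegenerate. Fix such an $m_0$, fix $j_0\ge2$ with $\mathbb P(X=j_0)>0$, and put $\varrho=2m_0+2\ell$. Call a site *isolated* in $\zeta$ if it carries exactly $j_0$ particles and no other site within distance $\varrho$ is occupied. The number $N(\zeta)$ of isolated sites is itself a local functional.

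Let $\xi$ be the value of $\Psi$ at generation $m_0$ of a walk started from $j_0$ particles at the origin. It is not constant, because with positive probability all of these particles die childless, and with positive probability all but one do. After $m_0$ generations, the descendants of an isolated site share no window with any other particle. This gives the following property.

**(I)** *Given generation $k-m_0$, its isolated sites contribute independent copies of $\xi$ to the value of $\Psi$ at generation $k$. These copies are independent of the remaining contribution.*

**Lemma 2.5.** *We have $\kappa(N)>0$. If $\Phi$ is nondegenerate, then $\Sigma$ is positive definite.*

## 3 Bounds for the solution of the Stein equation

Let $\Gamma$ be positive definite and $L\sim\mathrm{Lap}(\Gamma)$, and write $\Gamma:H=\mathrm{tr}(\Gamma H)$. We use the Stein equation
$$f-\tfrac12\Gamma:\nabla^2f=h,\qquad\text{with solution}\qquad f(x)=\mathbb Eh(x+L).\tag{3.1}$$
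Note that $f(0)=\mathbb Eh(L)$.

For $r=1$, put $\Gamma=2b^2$. Then $(f(0)-f(x))/x$ solves the symmetric variance-gamma Stein equation of order two. The third-derivative bound below is therefore [3, Corollary 3.2], with the smaller constant found in [4, Lemma 2.1].

**Lemma 3.1.** *Let $r=1$. If $h$ is 1-Lipschitz, then $\|f'\|\le1$, $\|f''\|\le1/b$, and $f''$ is $2/b^2$-Lipschitz. If $h$ is the indicator of a half-line, then $\|f'\|\le1/(2b)$, and $f''=(f-h)/b^2$ satisfies $\|f''\|\le1/b^2$.*

*Proof.* The function $f$ is the convolution of $h$ with $e^{-|x|/b}/(2b)$. This density has supremum $1/(2b)$ and total variation $1/b$. The last bound in each case is read off from (3.1). ∎

In higher dimensions we use a smoothed solution. Let $P_zh(x)=\mathbb Eh(x+\sqrt z\,\mathcal N)$, with $\mathcal N\sim N(0,\Gamma)$.

**Lemma 3.2.** *Let $h:\mathbb R^r\to\mathbb R$ be 1-Lipschitz and let $\epsilon>0$. The function $f_\epsilon=\int_0^\infty e^{-z}P_{z+\epsilon^2}h\,dz$ solves (3.1) with test function $P_{\epsilon^2}h$, and $\|\nabla f_\epsilon\|+\|\nabla^2f_\epsilon\|\le C$. For every integrable random vector $\Xi$ and every $u\ge\epsilon$,*
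$$\sup_x|\mathbb E\nabla^3f_\epsilon(x+\Xi)|\le C\Big(1+\log\frac u\epsilon+\frac{d_{\rm W}(\Xi,L)}u\Big).$$
*The constants depend only on $\Gamma$.*

*Proof.* The first assertion follows from $\partial_zP_zh=\frac12\Gamma:\nabla^2P_zh$ and integration by parts. Differentiating the Gaussian density gives $\|\nabla^iP_zh\|\le Cz^{(1-i)/2}$ for $1\le i\le4$. This proves the second assertion. It also gives
$$|\mathbb E\nabla^3P_zh(x+L)|\le C\,\mathbb E(z+\mathcal E)^{-1}\le Cz^{-1/2}.$$
Hence $|\mathbb E\nabla^3P_zh(x+\Xi)|$ is bounded both by $Cz^{-1}$ and by $Cz^{-1/2}+Cz^{-3/2}d_{\rm W}(\Xi,L)$. Integrate, using the first bound for $\epsilon^2\le z\le u^2$ and the second for $z>u^2$. ∎

## 4 An approximate centered equilibrium transformation

Fix $n$ and define
$$R_k=A_{k+1}+\dots+A_n\quad(0\le k\le n),\qquad \Gamma_n=\mathbb EW_nW_n^\top=\Sigma_n/q_n,\qquad\Gamma=\mu\Sigma .$$
By Lemma 2.3 and (A.2),
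$$\mathbb E|R_0-R_k|^2\le Ck,\qquad |\Gamma_n/n-\Gamma|\le C(n^{1/2-\alpha}+n^{-1}\log^2n).\tag{4.1}$$
In this section, $\beta\in[0,\frac14]$ and $\lambda_0,\dots,\lambda_n\ge0$ are parameters, and
$$\langle y\rangle_k=|y|+\sqrt{k+1},\qquad \Lambda=\sum_{k=0}^n\lambda_k(k+1)^{\beta/2-\alpha}.$$

The next proposition says that $R_0$ is approximately a centered equilibrium transform of $W_n$.

**Proposition 4.1.** *Let $g$ be of class $C^2$ or, if $r=1$, have an absolutely continuous derivative. Assume that $\nabla^2g$ grows at most linearly. Put $G_k(y)=\mathbb Eg(R_k+y)$ and $\nabla^2G_k(y)=\mathbb E\nabla^2g(R_k+y)$. If*
$$|\nabla^2G_k(y)-\nabla^2G_k(0)|\le\lambda_k\langle y\rangle_k^{1+\beta}$$
*for all $y$ and $k$, then*
$$\big|\mathbb Eg(W_n)-g(0)-\tfrac12\Gamma_n:\mathbb E\nabla^2g(R_0)\big|\le Cn^{1-\alpha}|\nabla g(0)|+Cn\Lambda .$$

*Proof.* Let
$$\Theta_k=\mathbb EG_k(\Psi_k)-G_k(0)-a_k\cdot\nabla G_k(0).$$
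Since $G_{k-1}(y)=\mathbb EG_k(A_k+y)$ and $T_k=_d\Psi_{k-1}$, we have
$$\Theta_{k-1}=\mathbb E[G_k(S_k)-G_k(A_k)-a_{k-1}\cdot\nabla G_k(A_k)].$$
Together with (2.3), this gives $\Theta_k-\Theta_{k-1}=\mathcal D_k(G_k)$, where
$$\mathcal D_k(G)=\mathbb E[G(S_k+J_k)-G(S_k)]-a_k\cdot\nabla G(0)+a_{k-1}\cdot\mathbb E\nabla G(A_k).$$

The linear functional $\mathcal D_k$ vanishes on affine functions, because $\mathbb EJ_k=a_k-a_{k-1}$. By (2.3), it maps $\frac12y^\top Hy$ to $\frac12H:(\Sigma_k-\Sigma_{k-1})$.

Let $\tilde G$ be $G_k$ minus its second-order Taylor polynomial at $0$. Then $|\nabla\tilde G(y)|\le\lambda_k|y|\langle y\rangle_k^{1+\beta}$. By (2.1) and Lemma 2.3(ii), (iii),
$$|\mathcal D_k(\tilde G)|\le C\lambda_k\Big(\mathbb E\big[D_k(|S_k|+D_k+\sqrt k)^{2+\beta}\big]+|a_{k-1}|\,\mathbb E\big[|A_k|\langle A_k\rangle_k^{1+\beta}\big]\Big)\le C\lambda_kk^{\beta/2-\alpha}.$$
As $\Psi_0$ is a constant, $\Theta_0=\frac12\Sigma_0:\nabla^2G_0(0)+O(\lambda_0)$. With $\Sigma_{-1}=0$, summation yields
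$$\Theta_n=\tfrac12\sum_{k=0}^n(\Sigma_k-\Sigma_{k-1}):\nabla^2G_k(0)+O(\Lambda).$$

Now $\nabla^2G_0(0)=\mathbb E\nabla^2G_k(R_0-R_k)$, so (4.1) gives
$$|\nabla^2G_k(0)-\nabla^2G_0(0)|\le C\lambda_kk^{(1+\beta)/2}.$$
By Lemma 2.3(i), we conclude that $\Theta_n=\frac12\Sigma_n:\mathbb E\nabla^2g(R_0)+O(\Lambda)$. On the other hand, $R_n=0$, so
$$\Theta_n=q_n(\mathbb Eg(W_n)-g(0))-a_n\cdot\nabla g(0).$$
Divide by $q_n$ and use (A.2). ∎

We next compare $R_0$ with $W_n$.

**Lemma 4.2.** *Given $Z_k>0$, the configuration $U_k$ has the law of $\eta_k'+V_k'$, with independent summands. Here $V_k'$ is $V_k$ conditioned to be nonzero, and $\eta'_k=\eta_k^{(Y_k')}$ for an independent $Y'_k$ satisfying*
$$\mathbb P(Y_k'=j)\le C\,\mathbb P(Y=j),\qquad |\mathbb P(Y_k'=j)-\mathbb P(Y=j)|\le\frac Ck\,\mathbb E[X;X>j].\tag{4.2}$$
*In particular, $\mathbb EF(\eta_k',V_k')\le Ck\,\mathbb EF(\eta_k,V_k)$ for every $F\ge0$.*

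*Proof.* Let $Y_k'$ count the children of the root that come after the first child with descendants in generation $k$. The subtrees of these later children are unconditioned, and
$$\mathbb P(Y_k'=j)=\frac{q_{k-1}}{q_k}\sum_{i\ge0}(1-q_{k-1})^i\,\mathbb P(X=i+j+1).$$
Since $q_k\ge q_{k-1}-\mu q_{k-1}^2$, (A.2) gives $1\le q_{k-1}/q_k\le1+C/k$. Also $0\le1-(1-q_{k-1})^i\le Ci/k$. These bounds give (4.2). The last assertion follows from $\mathbb P(V_k\neq0)=q_{k-1}$. ∎

Note that $\Psi(V_k')=_dW_{k-1}$. We may therefore interpolate between $R_0+\Psi_0$ and $W_n$ using, for $k=1,\dots,n$, the variables
$$H_{k-1}=R_k+A_k+W_{k-1},\qquad H_k'=R_k+\Psi(\eta_k')+\Psi(V_k'),\qquad H_k=_dH_k'+J(\eta_k',V_k').\tag{4.3}$$
Here $H_k$ has the law of $R_k+W_k$, with independent summands.

**Proposition 4.3.** *Let $F$ be Lipschitz and put $F_k(y)=\mathbb EF(R_k+y)$. Suppose that, for all $y,y'$ and $k$,*
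$$|F_k(y)-F_k(y')|\le\lambda_k|y-y'|\max\{\langle y\rangle_k,\langle y'\rangle_k\}^\beta .\tag{4.4}$$
*Then $|\mathbb EF(W_n)-\mathbb EF(R_0)|\le C\Lambda$. In particular, $d_{\rm W}(W_n,R_0)\le C\sqrt n\,\delta_n$.*

*Proof.* Replacing $R_0$ by $H_0$ costs at most $C\lambda_0$. By Lemmas 4.2 and 2.3(iii),
$$|\mathbb EF(H_k)-\mathbb EF(H_k')|\le Ck\lambda_k\,\mathbb E[D_k(|S_k|+D_k+\sqrt k)^\beta]\le C\lambda_kk^{\beta/2-\alpha}.$$
The laws of $H_k'$ and $H_{k-1}$ differ only through the replacement of $Y_k'$ by $Y$. The differences $\mathbb P(Y_k'=j)-\mathbb P(Y=j)$ sum to zero, so
$$|\mathbb EF(H_k')-\mathbb EF(H_{k-1})|\le\frac Ck\sum_{j\ge1}\mathbb E[X;X>j]\;\mathbb E\big|F_k\big(W_{k-1}+\Psi(\eta_k^{(j)})\big)-F_k(W_{k-1})\big| .$$
By Lemma 2.3(iv) and $\mathbb E|W_{k-1}|^2\le Ck$, the last expectation is at most $C\lambda_kj^3k^{(\beta-1)/2}$. Since $\mathbb EX^5<\infty$, the right-hand side is at most $C\lambda_kk^{\beta/2-3/2}$. Sum over $k$, recalling that $\alpha\le\frac32$. ∎

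**Corollary 4.4.** *Let $g\in C^2$, and suppose that $F=\nabla^2g$ is Lipschitz and satisfies (4.4). Then*
$$\mathcal S(g):=\mathbb Eg(W_n)-g(0)-\tfrac12\Gamma_n:\mathbb E\nabla^2g(W_n)$$
*satisfies $|\mathcal S(g)|\le Cn^{1-\alpha}|\nabla g(0)|+Cn\Lambda$.*

*Proof.* Combine Propositions 4.1 and 4.3 with $|\Gamma_n|\le Cn$. ∎

For the Kolmogorov metric we need a concentration inequality, which is proved in Section 6. For the rest of this section, $\Phi$ is real-valued and nondegenerate. Write $Q(\Xi,y)=\sup_x\mathbb P(x\le\Xi\le x+y)$.

**Lemma 4.5.** *Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, independent of $R_k$. For $0\le k\le n$, $l\ge0$ and $y\ge1$,*
$$Q(R_k+\xi_1+\dots+\xi_l,\,y)\le Cy\Big(n^{-1/2}+\Big(\frac{k+1}n\Big)^{3/4}(y^2+l)^{-1/2}\Big).\tag{4.5}$$
*In particular, $Q(R_k,|y|)\le Cn^{-1/2}\langle y\rangle_k$ for all real $y$.*

**Proposition 4.6.** *We have $d_{\rm K}(W_n,R_0)\le C\delta_n$.*

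*Proof.* We again use (4.3). By Lemma 4.5, $d_{\rm K}(R_0,H_0)\le Cn^{-1/2}$. Arguing as in Proposition 4.3, and using $\mathbb P(\eta_k^{(j)}\ne0)\le Cj/k$, we get
$$d_{\rm K}(H_k',H_{k-1})\le\frac Ck\sum_{j\ge1}\mathbb E[X;X>j]\;\mathbb E\big[Q(R_k,|\Psi(\eta_k^{(j)})|);\,\eta_k^{(j)}\ne0\big]\le Ck^{-3/2}n^{-1/2}.$$
It remains to show that $d_{\rm K}(H_k,H_k')\le Ck^{-\alpha}n^{-1/2}$. Since $D_k$ is an integer, (2.1) and Lemma 4.2 give
$$d_{\rm K}(H_k,H'_k)\le Ck\sup_x\mathbb P\big(D_k\ge1,\ |R_k+S_k-x|\le CD_k\big).\tag{4.6}$$
For $k<2m_0$, the required bound follows from (4.5) with $l=0$.

Let $k\ge2m_0$. Write $\bar\eta,\bar V$ for generation $k-m_0$ of the walks that produce $\eta_k,V_k$, and put
$$\bar D=\sum_{|x-y|\le\varrho}\bar\eta(x)\bar V(y).$$
Let $l$ be the number of isolated sites of $\bar V$ with no particle of $\bar\eta$ within distance $\varrho$. Then $l\ge N(\bar V)-\bar D$.

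Condition on both walks, except for the descendants of these $l$ sites. This determines $D_k$. By (I), it leaves $S_k$ equal to a constant plus $l$ independent copies of $\xi$. Also $\mathbb E[D_k\mid\bar\eta,\bar V]\le C\bar D$. Hence (4.5) bounds the right-hand side of (4.6) by
$$Ck\Big(k^{-1-\alpha}n^{-1/2}+(k/n)^{3/4}\,\mathbb E[\bar D(1+l)^{-1/2}]\Big).$$
It therefore suffices to prove that
$$\mathbb E[\bar D(1+l)^{-1/2}]\le Ck^{-3/2-\alpha}.\tag{4.7}$$

Lemma 2.2, with a larger window, applies to $\bar D$. Put $c=\kappa(N)/3$, which is positive by Lemma 2.5. At least one of the following four events occurs, and we bound the contribution of each to (4.7).

1. $l\ge c|\bar V|$. The contribution is at most $Ck^{-1-\alpha}\mathbb E|\bar V|^{1/2}\le Ck^{-3/2-\alpha}$.
2. $\kappa(N)|\bar V|-N(\bar V)\ge c|\bar V|$. The contribution is at most $Ck^{-1-\alpha}\mathbb E\big|N(\bar V)-\kappa(N)|\bar V|\big|$. This is at most $Ck^{-3/2-\alpha}$, by Lemma 2.3(ii) applied to $N$.
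3. $|\bar V|\le k^{1/3}$. The contribution is at most $Ck^{-1-\alpha}k^{1/3}\,\mathbb P(\bar V\ne0)\le Ck^{-5/3-\alpha}$.
4. $\bar D\ge ck^{1/3}$. The contribution is at most $Ck^{-2/3}\mathbb E\bar D^3\le Ck^{-5/3-\alpha}\log^6(k+1)$.

This proves (4.7). ∎

## 5 Error bounds and their optimality

In this section, $\Phi$ is a nondegenerate local functional and $L\sim\mathrm{Lap}(\Gamma)$, where $\Gamma=\mu\Sigma$. If $f$ solves (3.1) and $g(y)=f(y/\sqrt n)$, then
$$\mathbb Eh(W_n/\sqrt n)-\mathbb Eh(L)=\mathcal S(g)+\tfrac12(\Gamma_n/n-\Gamma):\mathbb E\nabla^2f(W_n/\sqrt n).\tag{5.1}$$

### 5.1 Wasserstein and Kolmogorov bounds

**Theorem 5.1.** *If $\Phi$ is real-valued, then*
$$d_{\rm W}(W_n/\sqrt n,L)\le C\delta_n\qquad\text{and}\qquad d_{\rm K}(W_n/\sqrt n,L)\le C\delta_n .$$

*Proof.* Let $h$ be 1-Lipschitz. By Lemma 3.1, Corollary 4.4 applies with $\beta=0$, $\lambda_k=Cn^{-3/2}$ and $|g'(0)|\le n^{-1/2}$. Thus $|\mathcal S(g)|\le C\delta_n$. The Wasserstein bound follows from (5.1) and (4.1).

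Now let $h$ be the indicator of $(-\infty,x]$. Since $f''=(f-h)/b^2$, Lemmas 3.1 and 4.5 give
$$|G_k''(y)-G_k''(0)|\le\frac Cn\Big(\frac{|y|}{\sqrt n}+Q(R_k,|y|)\Big)\le Cn^{-3/2}\langle y\rangle_k .$$
Apply Proposition 4.1 with $\beta=0$, and use (4.1) to replace $\Gamma_n/(2n)$ by $b^2$. By the Stein equation, the result is
$$\big|\mathbb Ef(W_n/\sqrt n)-\mathbb Ef(R_0/\sqrt n)+\mathbb Eh(R_0/\sqrt n)-\mathbb Eh(L)\big|\le C\delta_n .$$
The function $f$ is a mixture of indicators of half-lines. The first two terms therefore differ by at most $d_{\rm K}(W_n,R_0)$. Hence
$$d_{\rm K}(W_n/\sqrt n,L)\le2d_{\rm K}(W_n,R_0)+C\delta_n,$$
and Proposition 4.6 completes the proof. ∎

**Theorem 5.2.** *If $\Phi$ is $\mathbb R^r$-valued, then $d_{\rm W}(W_n/\sqrt n,L)$ is at most $Cn^{-1/2}$ for $d\ge5$, and at most $Cn^{-1/2}\log^2n$ for $d=4$.*

*Proof.* Let $\omega=d_{\rm W}(W_n/\sqrt n,L)$, which is finite. By Proposition 4.3 and (4.1),
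$$d_{\rm W}(R_k/\sqrt n,L)\le\omega+C\delta_n+C\sqrt{k/n}.\tag{5.2}$$
Let $\epsilon=K\delta_n$, with $K\ge1$ to be chosen, and let $g(y)=f_\epsilon(y/\sqrt n)$. Apply Lemma 3.2 with $u=\max\{\epsilon,\sqrt{k/n}\}$. It shows that Corollary 4.4 holds with $\beta=0$ and
$$\lambda_k=Cn^{-3/2}\big(\log(k+2)+\omega/\epsilon\big).$$
Since $\|P_{\epsilon^2}h-h\|\le C\epsilon$, identity (5.1) gives
$$\omega\le CK\delta_n+Cn^{-1/2}\sum_{k=0}^n\frac{\log(k+2)}{(k+1)^\alpha}+\frac CK\,\omega,$$
with $C$ independent of $K$. Choose $K\ge2C$ and solve for $\omega$. ∎

### 5.2 The leading term of the error

In this subsection, $\Phi$ is real-valued. We write $v=\Sigma$ and $c_n=\mathbb E\Psi_n^3$.

**Theorem 5.3.** *Let $h$ have bounded derivatives of orders one to four, and let $L'$ be an independent copy of $L$. Then*
$$\mathbb Eh(W_n/\sqrt n)-\mathbb Eh(L)=\frac{\sigma^2c_n}{12\sqrt n}\,\mathbb Eh'''(L+L')+O(\varepsilon_n),\tag{5.3}$$
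*where $\varepsilon_n=n^{-1/2}$ for $d=4$ and $\varepsilon_n=n^{-5/8}$ for $d\ge5$.*

*Proof.* Constants in this proof may depend on $h$. Put $\theta=\mathbb Ef'''(L)=\mathbb Eh'''(L+L')$ and
$$g_0(y)=f(y/\sqrt n)-\frac{\theta y^3}{6n^{3/2}} .$$
By (5.2) and Theorem 5.1,
$$|\mathbb Eg_0'''(R_k+y)|\le Cn^{-3/2}\min\{1,\ \delta_n+n^{-1/2}\langle y\rangle_k\}\le\lambda_k\langle y\rangle_k^{1/4},$$
where $\lambda_k=Cn^{-3/2}\big(\delta_n(k+1)^{-1/8}+n^{-1/8}\big)$. Corollary 4.4 with $\beta=\frac14$ now gives
$$|\mathcal S(g_0)|\le C\Big(n^{1/2-\alpha}+\delta_n^2+n^{-5/8}\sum_{k=0}^n(k+1)^{1/8-\alpha}\Big)\le C\varepsilon_n .$$
For the cubic term,
$$\mathcal S(y^3)=\mathbb EW_n^3-3\Gamma_n\mathbb EW_n=c_n/q_n+O(n^{2-\alpha}).$$
Insert these two estimates into (5.1). Then use (4.1), (A.2) and the bound $|c_n|\le C\sqrt n$ from Lemma 2.3(ii). The last two give $c_n/(n^{3/2}q_n)=\mu c_n/\sqrt n+O(n^{-1}\log^2n)$, and (5.3) follows. ∎

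The size of $c_n$ is given by the next proposition, which is proved in Section 6. With $U_m'$ an independent copy of $U_m$, put
$$K_m(z)=\mathbb EJ\big(U_m(\cdot-z),U_m'\big),\qquad \gamma_m=\sum_zK_m(z).$$

**Proposition 5.4.** *If $d\ge5$, then $c_n$ converges to a finite limit. If $d=4$, then $\gamma=\lim_m\gamma_m$ exists and*
$$\lim_{n\to\infty}\frac{c_n}{\log n}=\frac{243}{128\pi^2}\,\sigma^4\gamma v .$$

**Corollary 5.5.** *Both distances in Theorem 5.1 are of exact order $\delta_n$ as $n\to\infty$ in each of the following cases:*

(a) *$d=4$ and $\gamma\ne0$;*

(b) *$d\ge5$ and $\lim_nc_n\ne0$;*

(c) *$d\ge5$, $\Phi$ is integer-valued and $\kappa(\Phi)$ is rational.*

*Proof.* For (a) and (b), take
$$h(x)=xe^{-x^2/2}=\sqrt{2/\pi}\int_0^\infty te^{-t^2/2}\sin(tx)\,dt.$$
The characteristic function of $L+L'$ is positive, so $\mathbb Eh'''(L+L')<0$. The left-hand side of (5.3) is bounded in absolute value both by $\|h'\|_\infty d_{\rm W}$ and by $\|h'\|_1d_{\rm K}$. The lower bounds now follow from Theorem 5.3 and Proposition 5.4.

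In case (c), $W_n/\sqrt n$ takes values in a lattice $s\mathbb Z$, with $s$ of order $n^{-1/2}$. Therefore $d_{\rm K}\ge\frac12\mathbb P(0<L<s)$ and $d_{\rm W}\ge\mathbb E\,\mathrm{dist}(L,s\mathbb Z)$. Both lower bounds are of order $s$. ∎

### 5.3 Occupation statistics

**Corollary 5.6.**

(i) *The functionals giving $(M_n(1),\dots,M_n(r))$ and $\Omega_n$ are nondegenerate. In particular, $\Gamma$ in (1.1) is positive definite, and Theorems 5.1 and 5.2 apply.*

(ii) *If $d=4$, then for $\Omega_n$ and for $M_n(1)$ both distances are of exact order $n^{-1/2}\log n$.*

(iii) *If $d\ge5$, then for $M_n(1)$ both distances are of exact order $n^{-1/2}$ for infinitely many offspring laws on $\{0,1,2\}$. Thus $\frac12$ is the best possible exponent in (1.1).*

*Proof.* (i) Consider a single-site functional $\Psi(\zeta)=\sum_x\psi(\zeta(x))$, and suppose that $\Psi_m=0$ almost surely for every $m\ge1$. Put $k=j_0^m$. With positive probability, all particles have $j_0$ children and stay at the origin until the last step. So every placement of $k$ particles on three given sites of the unit ball is a possible value of $U_m$. Hence
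$$\psi(i)+\psi(j)+\psi(k-i-j)=0\qquad\text{whenever } i+j\le k .$$
Comparing $(i,j)$ with $(i+j,0)$ shows that $\psi$ is additive on $\{0,\dots,k\}$, and taking $i=j=0$ gives $\psi(k)=0$. As $m$ is arbitrary, $\psi\equiv0$, so $\phi$ is linear. But neither $\mathbf 1_{[1,\infty)}$ nor a nonzero combination of $\mathbf 1_{\{1\}},\dots,\mathbf 1_{\{r\}}$ is linear.

(ii) For $\Omega_n$, $-J(\zeta,\zeta')$ counts the sites occupied in both configurations. Thus $\gamma_m=-(\mathbb E\Omega_m)^2$. For $M_n(1)$,
$$-J(\zeta,\zeta')=\#\{x:\zeta(x)=1,\ \zeta'(x)\ge1\}+\#\{x:\zeta(x)\ge1,\ \zeta'(x)=1\},$$
and so $\gamma_m=-2\,\mathbb EM_m(1)\,\mathbb E\Omega_m$. Both limits are nonzero, since $\Omega_m\ge M_m(1)$ and $\kappa_1>0$ by [11, Theorem 1.1]. Apply Corollary 5.5(a).

(iii) Let $\mathbb P(X=0)=\mathbb P(X=2)=s$ and $\mathbb P(X=1)=1-2s$. We have $\kappa_1=1+\sum_k\mathbb EJ_k$. Each term is a nonpositive polynomial in $s$, bounded in absolute value by $Csk^{-d/2}$ with $C$ independent of $s$. The first term is negative for $s>0$. So $\kappa_1$ is continuous in $s$, is less than $1$ for $s>0$, and tends to $1$ as $s\to0$. It is therefore rational for infinitely many $s$, and Corollary 5.5(c) applies. ∎

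**Remark 5.7.** For $d\ge5$, Theorem 5.1 is sharp for *every* offspring law. Let $\Phi$ be the number of pairs of occupied neighbours in direction $e_1$, minus the number in direction $e_2$. This functional is integer-valued, and $\kappa(\Phi)=0$ by symmetry. It is nondegenerate because $U_1$ can have support $\{0,e_1\}$. Corollary 5.5(c) then applies.

## 6 Further proofs

*Proof of Lemma 2.2.* The bound on $\mathbb P(\zeta\neq0)$ follows from (A.2). The conditional bound on $D_k$ follows from $\mathbb EV_k(x)=p_k(x)$ and $\mathbb E\eta_k(x)=\mu p_k(x)$.

Let $\mathsf m^\zeta(x_1,\dots,x_l)=\mathbb E[\zeta(x_1)\cdots\zeta(x_l)]$. This is an expected sum over $l$-tuples $(u_1,\dots,u_l)$ of particles in generation $k$. For $j\ge2$, let $i_j\in\{0,\dots,k\}$ be the number of generations from $u_j$ back to its last ancestor shared with one of $u_1,\dots,u_{j-1}$. Split $\mathsf m^\zeta=\sum_{\mathbf i}\mathsf m_{\mathbf i}$ according to $\mathbf i=(i_2,\dots,i_l)$.

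For each $\mathbf i$, the tree spanned by the tuple has boundedly many possible shapes. The expected number of tuples of a given shape is a product of boundedly many factorial moments of $X$ and $Y$, of order at most four. Hence $\|\mathsf m_{\mathbf i}\|_1\le C$, and summing over $\mathbf i$ gives $\mathbb E|\zeta|^l\le Ck^{l-1}$.

Given the genealogy, $u_1$ makes $k$ steps, and $u_j$ makes $i_j$ steps that are independent of the earlier paths. By (A.1),
$$\|\mathsf m_{\mathbf i}\|_\infty\le Ck^{-d/2}\prod_{j=2}^l(1+i_j)^{-d/2}.$$
Using $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$ and $d\ge4$, we obtain
$$\|\mathsf m^\zeta\|_2\le Ck^{-d/4}\Big(\sum_{i=0}^k(1+i)^{-d/4}\Big)^{l-1}\le Ck^{-d/4}\log^{l-1}(k+1).$$
Finally, $D_k$ is a sum of $|B|^2$ terms $\sum_x\eta_k(x+y)V_k(x+y')$. By independence and the Cauchy–Schwarz inequality, the $l$th moment of each term is at most $\|\mathsf m^{\eta_k}\|_2\|\mathsf m^{V_k}\|_2$. ∎

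*Proof of Lemma 2.3.* By polarisation, we may take $r=1$. Write $v_k=\Sigma_k$ and $t_k=\mathbb E|\Psi_k|^3$. Let $V^1,\dots,V^j$ be the summands of $\eta_k^{(j)}$, and put
$$I^{(j)}=\Psi(\eta_k^{(j)})-\sum_{i\le j}\Psi(V^i).$$
By (2.1), $|I^{(j)}|$ is bounded both by $C|\eta_k^{(j)}|$ and by $C\sum_{i<i'}D(V^i,V^{i'})$. Split $|\eta_k^{(j)}|$ into $|V^1|$, $|V^2|$ and the independent remainder. As in Lemma 2.2, we get, for $l=1,2,3$,
$$\mathbb E|I^{(j)}|^l\le Cj^2\,\mathbb E\big[|\eta_k^{(j)}|^{l-1}D(V^1,V^2)\big]\le Cj^2k^{-1-\alpha}(k+j)^{l-1}.\tag{6.1}$$
Since $\mathbb EY^4<\infty$, it follows that $\mathbb E|I^{(Y)}|^l\le Ck^{l-2-\alpha}$. Consequently,
$$\mathbb EA_k=\mu a_{k-1}+O(k^{-1-\alpha}),\qquad \mathbb EA_k^2\le C(1+v_{k-1}),\qquad \mathbb E|A_k|^3\le C(1+t_{k-1}).\tag{6.2}$$

(i) By (2.3),
$$v_k-v_{k-1}=2a_{k-1}\mathbb EA_k+2\mathbb E[J_kS_k]+\mathbb EJ_k^2 .$$
Lemma 2.2 gives
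$$\mathbb E[D_k|T_k|]\le Ck^{-1-\alpha}\,\mathbb E[|V_k||T_k|]\le Ck^{-1/2-\alpha}\sqrt{v_{k-1}},$$
and the term with $A_k$ is handled in the same way. Hence $|v_k-v_{k-1}|\le Ck^{-1/2-\alpha}(1+v_{k-1})$. The coefficients are summable, so $v_k$ is bounded and (i) follows.

(ii) The bound on $\mathbb EA_k$ is in (6.2). Since $A_k$ and $T_k$ have bounded second moments and are nonzero with probability $O(1/k)$, we have $\mathbb E|A_k|+\mathbb E|T_k|\le Ck^{-1/2}$. By (2.3) and independence,
$$t_k\le t_{k-1}+Ck^{-1/2}+C\,\mathbb E[D_k(A_k^2+T_k^2+D_k^2)].$$
By Lemma 2.2 and Hölder's inequality,
$$\mathbb E[D_kT_k^2]\le Ck^{-1-\alpha}(\mathbb E|V_k|^3)^{1/3}t_{k-1}^{2/3}\le Ck^{-4/3}(1+t_{k-1}).$$
The terms with $A_k$ and $D_k$ satisfy the same bound. Therefore $t_k\le(1+Ck^{-4/3})t_{k-1}+Ck^{-1/2}$, which gives $t_k\le C\sqrt k$. With (6.2), this is the case $p=3$. Smaller $p$ follow from Hölder's inequality on the events $\{\eta_k\ne0\}$ and $\{V_k\neq0\}$.

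(iii) For $0<p\le\frac94$, part (ii) gives
$$\mathbb E[D_k|T_k|^p]\le Ck^{-1-\alpha}(\mathbb E|V_k|^4)^{1/4}(\mathbb E|T_k|^{4p/3})^{3/4}\le Ck^{p/2-1-\alpha},$$
and likewise for $A_k$. The remaining terms are bounded by interpolating between $\mathbb ED_k\le Ck^{-1-\alpha}$ and the bound on $\mathbb ED_k^4$.

(iv) By (6.1), $\mathbb E\Psi(\eta_k^{(j)})^2\le Cj^3$. Now use $\mathbb P(\eta_k^{(j)}\neq0)\le Cj/k$ and Hölder's inequality. ∎

*Proof of Lemma 2.5.* An isolated site of one subtree of the root remains isolated in $U_k$ unless another subtree has a particle within distance $\varrho$. Given $X$ and the first of these subtrees, this happens with probability at most $C(X-1)k^{-d/2}$. Hence
$$\mathbb EN(U_k)\ge(1-Ck^{-d/2})\,\mathbb EN(U_{k-1}).$$
For every $k\ge1$, with positive probability $U_k$ consists of $j_0$ particles at the origin. Thus each $\mathbb EN(U_k)$ is positive, and so $\kappa(N)>0$.

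For the second assertion, it suffices to consider real-valued $\Phi$. By (I),
$$\Sigma_n\ge\mathbb E\,\mathrm{Var}(\Psi_n\mid U_{n-m_0})\ge\mathrm{Var}(\xi)\,\mathbb EN(U_{n-m_0}).$$
Let $n\to\infty$. ∎

*Proof of Lemma 4.5.* For $j>m_0$, let $N_j$ be the number of isolated sites in generation $j-m_0$ of the walk that produces $\eta_j$. Put $N_j=0$ for $j\le m_0$, and $\bar N=N_{k+1}+\dots+N_n$. By (I) and (A.3),
$$Q(R_k+\xi_1+\dots+\xi_l,\,y)\le Cy\,\mathbb E(y^2+l+\bar N)^{-1/2}.\tag{6.3}$$

Apply Lemma 2.3(ii) to $N$, together with Yaglom's theorem. Given $Z_j>0$, it follows that $N(U_j)/j$ converges in law to an exponential variable with mean $\mu\kappa(N)>0$. Also, the probability that exactly one of the $Y$ subtrees of $\eta_j$ reaches generation $j-m_0$ is asymptotic to $\mu q_j\sim1/j$. Hence there is a constant $K$ such that
$$\mathbb Ee^{-tN_j}\le1-\frac3{4j}\qquad\text{for all } t>0\text{ and } j\ge K(1+1/t).$$
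Multiplying over $j$, we get
$$\mathbb Ee^{-t\bar N}\le C\Big(\frac{k+1}n\Big)^{3/4}+C\min\{1,(tn)^{-3/4}\}.$$
Therefore, for $x>0$,
$$\mathbb E(x+\bar N)^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-tx}\,\mathbb Ee^{-t\bar N}dt\le C\Big(\frac{k+1}n\Big)^{3/4}x^{-1/2}+Cn^{-1/2}.$$
With (6.3), this proves (4.5). For the last assertion, take $l=0$ and replace $y$ by $\max\{1,|y|\}$. ∎

*Proof of Proposition 5.4.* By (2.3),
$$c_k-c_{k-1}=3a_{k-1}\mathbb EA_k^2+3v_{k-1}\mathbb EA_k+3\mathbb E[J_kS_k^2]+3\mathbb E[J_k^2S_k]+\mathbb EJ_k^3 .\tag{6.4}$$
By Lemma 2.3, the right-hand side is $O(k^{-\alpha})$. This settles the case $d\ge5$.

Let $d=4$ and $\rho=81/(64\pi^2)$. We shall prove that $\gamma$ exists and that
$$k^2\,\mathbb EJ_k\to\mu\rho\gam,\qquad k\,\mathbb E[J_kS_k^2]\to4\mu^2\rho\gamma v,\tag{6.5}$$
where the first limit is $\mu\rho\gamma$.

Assume (6.5) for the moment. Then $ka_k\to-\mu\rho\gamma$. By (6.1) and (6.2), $k\,\mathbb EA_k\to-\mu^2\rho\gamma$ and $\mathbb EA_k^2\to\mu v$. The last two terms of (6.4) are $o(1/k)$, by Lemma 2.2 and the bound
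$$\mathbb E[D_k^2|S_k|]\le(\mathbb ED_k^3)^{1/2}(\mathbb E[D_kS_k^2])^{1/2}.$$
Hence
$$k(c_k-c_{k-1})\to(-3-3+12)\mu^2\rho\gamma v=\tfrac32\sigma^4\rho\gamma v,$$
and the proposition follows by summation.

To prove (6.5), we split the particles into families according to their ancestors in an earlier generation, as in [7, 11]. Fix $m\ge1$ and let $k\ge2m$. The constants $C$ below do not depend on $m$. Dropping the index $k$, write $\eta=\sum_u\eta^u$ and $V=\sum_wV^w$, where $u$ and $w$ range over generation $k-m$ of the two walks. Given that generation, the families are independent translates of $U_m$.

For a family $\zeta^u$, put $\chi_u=\Psi(\zeta^u)-a_m|\zeta^u|$. These variables are independent copies of the centered variable $\chi=\Psi_m-a_mZ_m$. By Lemma 2.3 and $|a_m|\le C/m$, both $\mathbb E\chi^2$ and $\mathbb E[\chi\Psi_m]$ equal $v+O(m^{-1/2})$, and $\mathbb E|\chi|^3\le C\sqrt m$. Define
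$$A^\circ=\sum_u\chi_u,\qquad T^\circ=\sum_w\chi_w,\qquad S^\circ=A^\circ+T^\circ,\qquad J^\circ=\sum_{u,w}J(\eta^u,V^w).$$
Note that $|J^\circ|\le CD$.

*Step 1: collisions between families.* Let $\zeta$ be $\eta$ or $V$. The expected number of pairs $u\ne u'$ whose last common ancestor lived $i$ generations before them is at most $C$. For such a pair, given $\zeta^u$ and the path of $u$, the mean of $\zeta^{u'}$ at any site is at most $C(i+m)^{-2}$. Summing over $i$ gives
$$\mathbb E\sum_{u\ne u'}D(\zeta^u,\zeta^{u'})\le\frac Cm,\qquad \mathbb E\sum_{u\ne u'}|\chi_u|\,D(\zeta^u,\zeta^{u'})\le\frac Cm\,\mathbb E[Z_m|\chi|]\le\frac C{\sqrt m}.\tag{6.6}$$

*Step 2: replacing $J$ by $J^\circ$.* A window contributes equally to $J$ and $J^\circ$ unless two families of $\eta$, or two families of $V$, meet it. If two families of $\zeta$ meet $x+B$, then
$$\zeta(x+B)\le\sum_{u\ne u'}\zeta^u(x+B)\,\zeta^{u'}(x+B).$$
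By the independence of $\eta$ and $V$, and by (6.6),
$$\mathbb E|J-J^\circ|\le Ck^{-2}m^{-1}.\tag{6.7}$$
Hölder's inequality and Lemma 2.3(iii) then give
$$\mathbb E[|J-J^\circ|S^2]\le C(\mathbb E|J-J^\circ|)^{1/9}(\mathbb E[D|S|^{9/4}])^{8/9}\le Ck^{-1}m^{-1/9}.\tag{6.8}$$

*Step 3: replacing $S$ by $S^\circ$.* Given generation $k-m$, the variable $\chi_w$ is centered and independent of $V-V^w$. Therefore
$$\mathbb E[TT^\circ]=\mathbb E\sum_w\chi_w\big(T-\Psi(V-V^w)\big)=\mathbb E[\chi\Psi_m]+\mathbb E\sum_w\chi_wJ(V^w,V-V^w).$$
By (6.6), this is $v+O(m^{-1/2})$. The same estimate holds for $\mathbb ET^2=v_{k-1}$ and for $\mathbb E(T^\circ)^2=\mathbb E\chi^2$.

Hence $\Delta=T-T^\circ$ satisfies $\mathbb E\Delta^2\le Cm^{-1/2}$. By (A.4) and Lemma 2.3(ii), also $\mathbb E|\Delta|^3\le C\sqrt k$. Both bounds hold for $A-A^\circ$ as well, since it is a sum of $Y$ copies of $\Delta$ plus $I^{(Y)}$. By Lemma 2.2 and Hölder's inequality,
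$$\mathbb E[D\Delta^2]\le Ck^{-2}(\mathbb E|V|^4)^{1/4}(\mathbb E\Delta^2)^{1/4}(\mathbb E|\Delta|^3)^{1/2}\le Ck^{-1}m^{-1/8},$$
and likewise for $A-A^\circ$. Since $\mathbb E[DS^2]\le C/k$, the Cauchy–Schwarz inequality gives
$$\mathbb E\big[|J^\circ|\,|S^2-(S^\circ)^2|\big]\le Ck^{-1}m^{-1/16}.\tag{6.9}$$

*Step 4: the main terms.* Keep $m$ fixed and let $k\to\infty$. The function $K_m$ has finite support, so (A.1) gives
$$k^2\,\mathbb EJ^\circ=\mu k^2\sum_zK_m(z)\,p_{2k-2m}(z)\to\mu\rho\gamma_m .$$
With (6.7), this shows that $(\gamma_m)$ is a Cauchy sequence, and it proves the first limit in (6.5).

Let $n_\eta$ and $n_V$ be the sizes of generation $k-m$ in the two walks, and let $x_u,x_w$ denote positions. Given that generation, the mean of $J(\eta^u,V^w)(S^\circ)^2$ is
$$(n_\eta+n_V-2)\,K_m(x_u-x_w)\,\mathbb E\chi^2$$
plus the mean of $J(\eta^u,V^w)(\chi_u+\chi_w)^2$. The latter is bounded, and it vanishes unless $|x_u-x_w|\le2m+2\ell$. Its total contribution is therefore $O(k^{-2})$ for fixed $m$.

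The steps are independent of the genealogy, and $\mathbb En_V^2\sim\sigma^2k$ and $\mathbb En_\eta^2\sim\mu\sigma^2k$. Hence
$$k\,\mathbb E[J^\circ(S^\circ)^2]\to2\mu\sigma^2\rho\gamma_m\,\mathbb E\chi^2 .$$
Combine this with (6.8) and (6.9), and let $m\to\infty$. Since $\sigma^2=2\mu$, we obtain the second limit in (6.5). ∎

## A Standard estimates

The local limit theorem [8, Chapter 2] gives
$$\sup_xp_k(x)\le C(k+1)^{-d/2},\qquad \lim_{k\to\infty}k^2p_{2k}(z)=\frac{81}{64\pi^2}\quad(d=4,\ z\text{ fixed}).\tag{A.1}$$

If $\mathbb EX^3<\infty$, Kolmogorov's estimate holds in the form (see [11, Section 2])
$$nq_n=\frac2{\sigma^2}+O(n^{-1}\log^2n).\tag{A.2}$$
Yaglom's theorem states that, given $Z_n>0$, $Z_n/n$ converges in law to an exponential variable with mean $\sigma^2/2$; see [9].

Let $\xi_1,\xi_2,\dots$ be independent copies of a nonconstant random variable. The Kolmogorov–Rogozin inequality [13, Chapter 2], combined with $Q\le1$, gives
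$$Q(\xi_1+\dots+\xi_l,\,y)\le Cy\,(y^2+l)^{-1/2},\qquad y\ge1,\ l\ge0,\tag{A.3}$$
where $C$ depends only on the law of $\xi_1$.

For independent copies $\chi_i$ of a centered variable $\chi$, Rosenthal's inequality [13, Chapter 2] states that, with an absolute constant $C$,
$$\mathbb E|\chi_1+\dots+\chi_l|^3\le C\big((l\,\mathbb E\chi^2)^{3/2}+l\,\mathbb E|\chi|^3\big).\tag{A.4}$$
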